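\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sm}{\setminus}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title[Engstr\"om's theorem on claw-free graphs]
  {A short proof of Engstr\"om's connectivity theorem
   for claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Engstr\"om bounded the connectivity of the independence complex of
  a claw-free graph in terms of certain induced subcomplexes. We give
  a short proof, in which contractible pieces are attached to a cone
  one at a time and the hypotheses are needed only in homology. The
  original proof uses a hypothesis that is missing from the printed
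  statement. We show that it cannot be dropped, and weaken it to a
  condition that is necessary as well as sufficient. Both of
  Engstr\"om's applications follow.
\end{abstract}

\maketitle

\section{Introduction}
  The main theorem of Engstr\"om's paper \cite[Theorem 2.8]{E} is a
  recursive criterion for the independence complex of a claw-free
  graph to be $n$--connected. Its proof goes through seven lemmas and
  a nerve argument with five cases. Here we prove it, as
  Theorem~\ref{thm:main}, from the gluing lemma for two complexes and
  two exact sequences of pairs.

  The statement needs a correction. It lists three hypotheses, but
  Case~c.iii of its proof appeals to a fourth, and without the fourth
  it is false (Example~\ref{ex:five}). We use a weaker form of the
  fourth hypothesis, and show that this form follows from the other
  three together with the conclusion (Proposition~\ref{prop:nec}).
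  Theorem~\ref{thm:main} therefore covers every instance in which the
  printed statement is true. All references to \cite{E} are to the
  arXiv version.

\subsection{Graphs}
  We consider finite simple graphs. The set of neighbors of a vertex
  $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. Deleting a set $U$ of
  vertices from $G$ gives the graph $G\sm U$. A \emph{non-edge} is a
  set of two distinct non-adjacent vertices. A graph is
  \emph{claw-free} if no vertex has three pairwise non-adjacent
  neighbors. The \emph{independence complex} $\ind(G)$ has the
  independent sets of $G$ as its faces. It is a cone if $G$ has an
  isolated vertex.

\subsection{Topological tools}
  Every complex contains the empty face, and homology has integer
  coefficients. A complex is \emph{$n$--acyclic} if $\rH_i$ vanishes
  for all $i\leq n$. An $n$--connected complex is $n$--acyclic, and
  for $n\leq 0$ the two notions agree: for $n=-1$ they say that there
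  is a vertex, and for $n\leq -2$ they say nothing.

  We need two standard facts. For the first compare
  \cite[Lemma 10.3]{Bj}. The second is familiar in this subject for
  one vertex or one edge, see Meshulam \cite{M} and Adamaszek
  \cite[Section 3]{A}.

  \begin{lemma}\label{lem:glue}
  If $\Gamma$ and $B$ are $n$--connected subcomplexes of a complex
  and $\Gamma\cap B$ is $(n-1)$--acyclic, then $\Gamma\cup B$ is
  $n$--connected.
  \end{lemma}
  \begin{proof}
  The union is $n$--acyclic by the Mayer--Vietoris sequence, which
  suffices for $n\leq 0$. For $n\geq 1$ the intersection is non-empty
  and connected, so the union is simply connected by van Kampen's
  theorem, and the Hurewicz theorem applies.
  \end{proof}

  \begin{lemma}\label{lem:rel}
  Let $R$ be a set of non-empty faces of a complex $\Delta$, no two
  of which lie in a common face, and let $\Gamma$ consist of the
  faces of $\Delta$ that contain no member of $R$. Then
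  \[H_i(\Delta,\Gamma)\cong
    \bigoplus_{\rho\in R}\rH_{i-|\rho|}(\lk_\Delta\,\rho).\]
  \end{lemma}
  \begin{proof}
  Each face outside $\Gamma$ is $\sigma\cup\rho$ for a unique
  $\rho\in R$ and $\sigma\in\lk_\Delta\,\rho$. Modulo $\Gamma$ the
  boundary operator acts only on $\sigma$.
  \end{proof}

\section{The connectivity theorem}
  Throughout this section $u$ is a vertex of a claw-free graph $G$.

\subsection{Contractible pieces}
  Put $K=\ind(G\sm N[u])$, and for $v\in N(u)$ put
  \[K_v=\ind(G\sm(N[u]\cup N[v])).\]
  Thus $K_v$ consists of the faces of $K$ that contain no neighbor
  of $v$. Two neighbors of $v$ in a face of $K$ would form a claw
  with $u$ and $v$, so
  \begin{equation}\label{eq:one}
  \text{a face of $K$ contains at most one neighbor of each
  $v\in N(u)$.}\tag{$*$}
  \end{equation}

  Call a non-empty maximal independent subset of $N(u)$ a
  \emph{block}. A block has at most two elements, so it is either a
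  non-edge in $N(u)$ or a single vertex $v\in N(u)$ with
  $N[v]\supseteq N[u]$. We treat both kinds together by writing a
  block as $\tau=\{v_1,v_2\}$, where $v_1=v_2$ is allowed. Define
  \[M_\tau=K_{v_1}\cup K_{v_2},\qquad
    B_\tau=M_\tau\cup\{\sigma\in\ind(G)\mid
    \emptyset\neq\sigma\cap N(u)\subseteq\tau\}.\]
  Then $B_\tau$ is the union of the two complexes
  \[\ind\bigl(G\sm(N(v_i)\cup(N[u]\sm\tau))\bigr),\qquad i=1,2.\]
  These are cones with apexes $v_1$ and $v_2$, and their intersection
  is a cone with apex $v_1$. Hence $B_\tau$ is a contractible complex.

  The cover in \cite{E} is also indexed by the blocks, but its pieces
  are larger, and most of the work there goes into their
  connectivity. Our pieces are star clusters in the sense of Barmak
  \cite[Section 3]{Ba}, taken in induced subcomplexes. When $N(u)$ is
  independent there is only one piece, and attaching it to the star
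  of $u$ is Barmak's decomposition.

\subsection{Higher connectivity}
  With ``connected'' in place of ``acyclic'', conditions (a)--(c)
  below are the hypotheses printed in \cite[Theorem 2.8]{E}. The
  proof given there also assumes that $K_v$ is $(n-2)$--connected for
  all $v\in N(u)$ with $N[v]\not\supseteq N[u]$, which implies (d).

  \begin{theorem}\label{thm:main}
  Let $G$ be a claw-free graph, $u$ a vertex of $G$, and $n$ an
  integer. Suppose that
  \begin{itemize}
  \item[(a)] $\ind(G\sm N[v])$ is $(n-1)$--acyclic whenever
    $v\in N(u)$ and $N[v]\supseteq N[u]$;
  \item[(b)] $\ind(G\sm(N[u]\cup(N(v_1)\cap N(v_2))))$ is
    $(n-1)$--acyclic whenever $\{v_1,v_2\}$ is a non-edge in $N(u)$;
  \item[(c)] $\ind(G\sm(N[u]\cup N[w_1]\cup N[w_2]))$ is
    $(n-2)$--acyclic whenever $\{v_1,v_2\}$ is a non-edge in $N(u)$
    and $\{w_1,w_2\}$ is a non-edge in $(N(v_1)\cup N(v_2))\sm N[u]$;
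  \item[(d)] $K_v$ is $(n-2)$--acyclic whenever $v$ belongs to at
    least two non-edges in $N(u)$.
  \end{itemize}
  Then $\ind(G)$ is $n$--connected.
  \end{theorem}

  \begin{proof}
  \textbf{Step 1.} \emph{$M_\tau$ is $(n-1)$--acyclic for each block
  $\tau=\{v_1,v_2\}$.}
  The complex
  \[\Lambda=\ind\bigl(G\sm(N[u]\cup(N(v_1)\cap N(v_2)))\bigr)\]
  contains $M_\tau$. It is $(n-1)$--acyclic, by (a) if $v_1=v_2$ and
  by (b) otherwise. No vertex of $\Lambda$ is adjacent to both $v_1$
  and $v_2$, so a face of $\Lambda$ lies outside $M_\tau$ exactly
  when it contains a non-edge $\{w_1,w_2\}$ with $w_1\in N(v_1)$ and
  $w_2\in N(v_2)$. By \eqref{eq:one}, a face of $K$ containing such a
  pair has no further neighbor of $v_1$ or $v_2$. Hence no two of
  these pairs lie in a common face, and each has the same link in
  $\Lambda$ as in $K$, namely the complex in (c). By
  Lemma~\ref{lem:rel}, $H_i(\Lambda,M_\tau)=0$ for $i\leq n$. The
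  claim follows from the exact sequence
  \[H_{i+1}(\Lambda,M_\tau)\to\rH_i(M_\tau)\to\rH_i(\Lambda).\]

  \textbf{Step 2.} \emph{Attaching the pieces.}
  Start from the cone $\ind(G\sm N(u))$ and add the contractible
  complexes $B_\tau$ one at a time, in any order. The result is
  $\ind(G)$, since every independent subset of $N(u)$ other than
  $\emptyset$ lies in a block. By Lemma~\ref{lem:glue}, every stage
  is $n$--connected provided that the intersection $P$ of each
  $B_\tau$ with the preceding stage is $(n-1)$--acyclic.

  Let $S$ be the set of vertices of $\tau$ that belong to an earlier
  block. No other block contains all of $\tau$, so $P$ consists of
  $M_\tau$ and the cones $v*K_v$ for $v\in S$. By
  Lemma~\ref{lem:rel},
  \begin{equation}\label{eq:P}
  H_i(P,M_\tau)\cong\bigoplus_{v\in S}\rH_{i-1}(K_v).\tag{$**$}
  \end{equation}
  Two distinct blocks that meet are both non-edges, so by (d) this
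  group vanishes for $i\leq n-1$. Step~1 and the exact sequence
  \[\rH_i(M_\tau)\to\rH_i(P)\to H_i(P,M_\tau)\]
  show that $P$ is $(n-1)$--acyclic.
  \end{proof}

\subsection{The fourth condition}
  The proof is complete, and it remains to explain why (d) belongs in
  the statement.

  \begin{example}\label{ex:five}
  Let $G$ have vertices $u,v,w,x,y$ and edges $ux,uy,xy,uv,vw$. It is
  claw-free. The non-edges in $N(u)$ are $\{v,x\}$ and $\{v,y\}$, and
  $w$ is the only vertex outside $N[u]$. So (a) and (c) are vacuous,
  and the complexes in (b) are the single point $w$. The three
  printed hypotheses thus hold for every $n$. But $\ind(G)$ is the
  $4$--cycle $v,x,w,y$ together with the pendant edge $\{u,w\}$, and
  is not $1$--connected. Here $K_v$ has no vertex, so (d) fails for
  $n\geq 1$.
  \end{example}

  \begin{proposition}\label{prop:nec}
  If \textup{(a)--(c)} hold and $\ind(G)$ is $n$--connected, then
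  \textup{(d)} holds.
  \end{proposition}
  \begin{proof}
  We use induction on $n$. For $n\leq 0$ condition (d) is vacuous.
  For $n\geq 1$ we may assume that (d) holds with $n-1$ in place of
  $n$, and must show that $\rH_{n-2}(K_v)=0$ when $v$ lies in two
  blocks. Run Step~2 with one of these blocks, $\tau$, coming last,
  so that $v\in S$. The stage preceding $B_\tau$ is
  $(n-1)$--connected, by Step~2 for $n-1$. Since $\rH_n(\ind(G))=0$,
  the Mayer--Vietoris sequence gives $\rH_{n-1}(P)=0$. Also
  $\rH_{n-2}(M_\tau)=0$ by Step~1. Hence $H_{n-1}(P,M_\tau)=0$, and
  \eqref{eq:P} gives $\rH_{n-2}(K_v)=0$.
  \end{proof}

  \begin{remark}
  In \cite{E} the set $(N(v_1)\cup N(v_2))\sm N[u]$ of (c) is written
  without the outer brackets, and we have read it as the proof there
  uses it. The other reading, $N(v_1)\cup(N(v_2)\sm N[u])$, gives a
  special case of Theorem~\ref{thm:main}. Indeed, (c) then also
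  covers the pairs $\{u,w\}$ with $w\in N(v_j)\sm N[u]$, for $j=1,2$.
  By \eqref{eq:one}, each vertex $w\in N(v_j)$ of $\Lambda$ then has
  the $(n-2)$--acyclic link $\ind(G\sm(N[u]\cup N[w]))$, and
  Lemma~\ref{lem:rel} gives $H_i(\Lambda,K_{v_j})=0$ for
  $i\leq n-1$. Together with (b) this yields (d).
  \end{remark}

\section{Graphs of bounded degree}
  The first application in \cite{E} is the following bound, which has
  since been extended to graphs with no induced $K_{1,k}$ by Dao and
  Schweig \cite{DS}, in homology, and by Aharoni, Alon and Berger
  \cite{AAB}. For real homology, Liu and Ning \cite{LN} have improved
  its asymptotic constant from $2/3$ to $3/4$. Barmak \cite{Ba} gave
  a bound in terms of the dimension of the complex. These results are
  numerical bounds rather than the recursive criterion.

  We follow Engstr\"om's deduction, adding the check of (d) and
  replacing \cite[Lemma 3.1]{E} by a double count.

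  \begin{theorem}[{\cite[Theorem 3.2]{E}}]
  Let $G$ be a claw-free graph on $m$ vertices with all degrees at
  most $d$. Then $\ind(G)$ is
  $(\lfloor(2m-1)/(3d+2)\rfloor-1)$--connected.
  \end{theorem}
  \begin{proof}
  Put $c=(3d+2)/2$. The assertion is that $\ind(G)$ is $n$--connected
  whenever $m>(n+1)c$. This is clear for $n\leq -1$. For $n\geq 0$
  choose any vertex $u$. By induction on $n$ and
  Theorem~\ref{thm:main}, it suffices to see that at most $c$
  vertices are deleted in (a) and (b), and at most $2c$ in (c)
  and (d).

  For (a) and (d) use $d+1\leq c$. In (c) the sets $N[u]$ and
  $N[w_1]$ meet, so at most $3(d+1)-1=2c$ vertices are deleted. Let
  $T$ be the set deleted in (b). As $G$ is claw-free,
  $N[u]\subseteq N[v_1]\cup N[v_2]$. So each vertex of $T$ lies in at
  least two of $N[u],N[v_1],N[v_2]$, and $u$ lies in all three. Hence
  $2|T|+1\leq 3(d+1)$, that is, $|T|\leq c$.
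  \end{proof}

\section{Powers of cycles}
  Fix $k\geq 2$ and put $q=2k-1$. Let $L_m^k$ be the graph on
  $\{1,\ldots,m\}$ in which distinct vertices are adjacent when their
  distance is less than $k$, and define $C_m^k$ on $\mathbb{Z}/m$ in
  the same way using cyclic distance. In both graphs every
  neighborhood is a union of two cliques, so they are claw-free.
  Their independence complexes were introduced by Kozlov \cite{K},
  and Adamaszek \cite{A} has found a recursion for the homotopy type
  of $\ind(C_m^k)$. The second application in \cite{E} is also
  unaffected by (d).

  \begin{theorem}[{\cite[Theorem 4.1]{E}}]
  For $m\geq 6(k-1)$, the complex $\ind(C_m^k)$ is
  $(\lfloor(m+1)/q\rfloor-2)$--connected.
  \end{theorem}
  \begin{proof}
  First, $\ind(L_r^k)$ is $n$--connected whenever $r>(n+1)q$. This is
  clear for $n\leq -1$, and follows by induction on $n$ from
  Theorem~\ref{thm:main} with $u=1$: the set $N(u)$ is a clique, so
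  only (a) applies, and it deletes an initial segment of at most $q$
  vertices.

  Now let $n=\lfloor(m+1)/q\rfloor-2$, so that $m\geq(n+2)q-1$, and
  take $u=0$ in $C_m^k$. Each set deleted in (a)--(d) is an arc
  containing $N[u]$, possibly the whole cycle, and so leaves a copy
  of some $L_r^k$. In (a) the arc is $N[u]$, as all closed
  neighborhoods have $q$ elements. In (b) it is also $N[u]$, as $v_1$
  and $v_2$ lie on opposite sides of $u$ and $m>4(k-1)$. In these
  cases $r=m-q>nq$. In (c) and (d) the arc stays within distance
  $3(k-1)$ of $u$, so $r\geq m-(3q-2)>(n-1)q$. Thus
  Theorem~\ref{thm:main} applies.
  \end{proof}

\end{document}
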